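\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}

\title{Geary's Theorem on Riemannian Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Geary's theorem, the sample mean and the sample variance are independent only for normal populations. Kent, Mardia and Rao (Ann Stat 7:882--889, 1979) found a counterpart on the circle, with the uniform law in place of the normal one. Their result assumes a regular density.

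We find all laws on an arbitrary connected Riemannian homogeneous space for which the Fr\'echet mean and the Fr\'echet variance of a sample of one fixed size $n\geq2$ are independent. Nothing is assumed about densities, moments, support or symmetry. Every such law is the product of a Gaussian law and a uniform law on a totally geodesic submanifold. On hyperbolic spaces and on positive definite matrices only Gaussian laws on flats remain. We also prove the Kent--Mardia--Rao characterization for arbitrary laws on spheres of all dimensions.
\end{abstract}

\maketitle

\section{Introduction}
Geary \cite{Geary} proved that if the mean and the variance of an i.i.d.\ real sample of size $n\geq2$ are independent, then the population is normal. He assumed that all moments are finite. Lukacs \cite{Lukacs} needed only two moments, and Kawata and Sakamoto \cite{KS} and Zinger \cite{Zin51} needed none.

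For a sample $X_1,\ldots,X_n$ of unit vectors, the roles of the mean and the variance are played by the direction and the length of the resultant $S=X_1+\cdots+X_n$ (see \cite{MJ}). These are independent under the uniform law. Kent, Mardia and Rao \cite{KMR} proved the converse on the circle for each fixed $n\geq 2$, among laws with a density satisfying some regularity conditions. A related characterization is due to Bingham \cite{Bing}.

Both results concern special cases of one problem. Following Fr\'echet \cite{Fre}, a mean $L$ and the (unnormalized) variance $V$ of a sample in a metric space $(M,d)$ are defined by
\begin{align*}
V=\min_{z\in M}\sum_{j=1}^n d(z,X_j)^2=\sum_{j=1}^n d(L,X_j)^2 .
\end{align*}
On the sphere with the chordal distance, $L=S/|S|$ and $V=2n-2|S|$. For which populations are $L$ and $V$ independent? The classical proofs on the line use characteristic functions and rely on the linearity of $L$. As far as we know, the answer for arbitrary laws and an arbitrary fixed $n$ has not been known on spheres, and no answer has been given on hyperbolic spaces or positive definite matrices even for smooth densities.

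We solve the problem for the geodesic distance on every connected Riemannian homogeneous space, with no assumption on the law (Theorem \ref{main}). The support has to be a totally geodesic submanifold isometric to $\RR^k\times Q$ with $Q$ compact, and the law has to be
\begin{align*}
(\text{a Gaussian law on }\RR^k)\otimes(\text{the uniform law on }Q).
\end{align*}
We also say exactly which of these submanifolds occur. On positive definite matrices with the affine-invariant metric, the only solutions are congruence images of diagonal log-normal matrices (Corollary \ref{hadamard}). For the resultant of unit vectors, the only solutions are the uniform laws on great subspheres, the point masses and, when $n=2$, the laws on two antipodal points (Theorem \ref{sphere}).

A different group of results extends the Kac--Bernstein theorem to groups and symmetric spaces; see \cite{Ruk,Fel,GL}. There the statistics are formed with a group operation, and the whole ``difference'' of two observations is assumed independent of their ``sum''. Here a single real statistic is assumed independent of the mean.

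The proof studies samples with a very small variance. For continuous densities on the line this is a classical idea, which leads to the integral equation of Anosov \cite{Anosov}; see \cite[Chapter 4]{KLR} and \cite{HuLin}, and compare \cite{KMR}. Two further steps are needed here. The first is a minimum principle for the masses of small balls, which produces a density. The second handles non-compact spaces. A fourth-order expansion of the integral equation shows that the density decays at most exponentially along the non-Euclidean factor, while independence forces all exponential moments to be finite. Hence that factor is compact.

Section \ref{secGeo} collects the geometric facts that we use. In Sect.~\ref{secMean} we discuss Fr\'echet means and prove the direct part of the characterization. The integral equation is solved in Sect.~\ref{secEq} and derived from independence in Sect.~\ref{secReg}. The characterization theorems are stated and proved in Sect.~\ref{secMain}, and Sect.~\ref{secCom} contains remarks on their scope.

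\section{Homogeneous Spaces}\label{secGeo}
Our reference for Riemannian geometry is \cite{KN}. Throughout, $M$ is a connected Riemannian manifold which is \emph{homogeneous}, that is, its isometry group is transitive. Such a manifold is complete and real-analytic, its convexity radius is positive, and its Killing fields span every tangent space. We write $d$ for the geodesic distance, $B(p,r)$ for open balls, $\nabla^2$ for the Hessian and $\Delta$ for its trace. The \emph{uniform law} on a compact manifold is the normalized volume.

Submanifolds are embedded and, unless stated otherwise, have no boundary. A submanifold is \emph{totally geodesic} if its second fundamental form vanishes. Single points are included.

\begin{lemma}\label{killing}
Let $N\subset M$ be a totally geodesic submanifold. Then the Killing fields of $N$ span every tangent space of $N$. If $N$ is connected and closed in $M$, then $N$ is homogeneous.
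\end{lemma}
\begin{proof}
This is well known. Since the second fundamental form vanishes, the tangential part of a Killing field of $M$ is a Killing field of $N$. If $N$ is closed, then it is complete, so these fields generate global isometries. The orbits of the isometry group are then open, and by connectedness there is only one.
\end{proof}

We need the following form of a theorem of Cheeger and Gromoll \cite[Theorem 1.6]{CG}.
\begin{theorem}\label{CG}
Let $r>0$ be smaller than the convexity radius. Let $N\subset M$ be a closed connected set which contains the geodesic segment between any two of its points at distance less than $r$. Then $N$ is an embedded topological manifold, possibly with boundary. Its manifold interior $N^\circ$ is a smooth connected totally geodesic submanifold, open and dense in $N$.
\end{theorem}

\begin{lemma}\label{split}
Every connected homogeneous Riemannian manifold $N$ is isometric to a product $\RR^k\times Q$, $k\geq 0$, where $Q$ is homogeneous and has the following property: any family of smooth functions on $Q$ with uniformly bounded Hessians has uniformly bounded gradients.
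\end{lemma}
\begin{proof}
Take a splitting $N=\RR^k\times Q$ with $k$ maximal. The factor $Q$ is homogeneous by Lemma \ref{killing}. Suppose that functions $u_i$ have uniformly bounded Hessians and $\lambda_i=|\nabla u_i(y_i)|\to\infty$. Fix $y_0\in Q$, choose isometries $g_i$ with $g_iy_0=y_i$, and put
$$w_i=\lambda_i^{-1}\left(u_i\circ g_i-u_i(y_i)\right).$$
Then $w_i(y_0)=0$, $|\nabla w_i(y_0)|=1$ and $\nabla^2w_i\to0$ uniformly. A subsequence converges locally in $C^1$ to a non-constant function $w$ which is affine along geodesics. Since $w(\exp_yv)=w(y)+\dd w_y(v)$, the function $w$ is smooth and its gradient is parallel. The flow of this gradient splits off a further factor $\RR$ from $Q$, a contradiction.
\end{proof}

\section{Fr\'echet Mean and Variance}\label{secMean}
Fix $n\geq2$. To treat geodesic and chordal distances together, we also fix a \emph{loss}. This is a continuous non-decreasing function $\rho\colon[0,\infty)\to[0,\infty)$, smooth near $0$, with $\rho(0)=0$ and $\rho'(0)=1$. The \emph{geodesic loss} is $\rho(s)=s$. For $\xx=(x_1,\ldots,x_n)\in M^n$ put
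\begin{align*}
F_\xx(z)=\sum_{j=1}^n\rho\left(d(z,x_j)^2\right),\qquad V(\xx)=\min_{z\in M}F_\xx(z).
\end{align*}
The minimum is attained, and every minimizer is called a \emph{mean} of $\xx$.

A Borel probability measure $\mu$ on $M$ has the \emph{Geary property} if, on some probability space, there are a sample $\XX=(X_1,\ldots,X_n)\sim\mu^{\otimes n}$ and a random point $L$ which is almost surely a mean of $\XX$ and is independent of $V=V(\XX)$. Thus ties between means may be broken by any rule, including a randomized one.

Means of nearby points behave well (compare \cite{Kar}).
\begin{lemma}\label{local}
There is $r>0$, with $4r$ smaller than the convexity radius, such that the following hold.
\begin{enumerate}[(i)]
\item If $\diam\xx<4r$, then $V(\xx)\leq2n(\diam\xx)^2$. If $V(\xx)<r^2$, then $d(z,x_j)\leq2V(\xx)^{1/2}$ for every mean $z$ and every $j$.
\item If $\diam\xx<4r$, then $\xx$ has a unique mean $\ell(\xx)$, which depends smoothly on $\xx$. A point $z\in B(x_1,4r)$ equals $\ell(\xx)$ if and only if
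\begin{align}\label{crit}
\sum_{j=1}^n\rho'\left(d(z,x_j)^2\right)\exp_z^{-1}x_j=0.
\end{align}
\item If $0<d(x,y)<r$, then $\ell(x,\ldots,x,y)$ is an interior point of the segment from $x$ to $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds for all small $r$, because $\rho$ is monotone and $s/2\leq\rho(s)\leq2s$ near $0$. By homogeneity there is $r_1$, smaller than the convexity radius, such that $\rho(d(\cdot,y)^2)$ has a positive definite Hessian on $B(y,2r_1)$ for all $y$. Let $r$ be small compared with $r_1$ and let $\diam\xx<4r$. Then all means lie in $B(x_1,r_1)$ by the estimates in (i), and $F_\xx$ is strictly convex on this ball. Equation \eqref{crit} says that $\nabla F_\xx(z)=0$. This and the implicit function theorem give (ii). For (iii), put $D=d(x,y)$. At the point of the segment at distance $s$ from $x$, \eqref{crit} becomes
$$(n-1)\rho'(s^2)s=\rho'((D-s)^2)(D-s),$$
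and this equation has a root in $(0,D)$.
\end{proof}

We call a closed set $N\subset M$ \emph{stable} if every $\xx\in N^n$ has at least one mean in $N$.

\begin{lemma}\label{menger}
For the geodesic loss, any two points of a stable set $N$ are joined by a minimizing geodesic of $M$ which lies in $N$.
\end{lemma}
\begin{proof}
By the triangle inequality, every mean $z$ of $(x,\ldots,x,y)$ satisfies $d(x,z)=d(x,y)/n$ and $d(x,z)+d(z,y)=d(x,y)$. So $(N,d)$ is a complete metric space in which any two distinct points have a third point between them. By Menger's theorem \cite[\S14]{Blu}, any two points of such a space are the endpoints of an isometric copy of an interval.
\end{proof}

The direct part of the characterization is the following.
\begin{theorem}\label{direct}
Consider the geodesic loss. Let $N\subset M$ be a stable totally geodesic submanifold isometric to $\RR^k\times Q$, with $Q$ compact and homogeneous. Then the product of a Gaussian law on $\RR^k$ and the uniform law on $Q$ has the Geary property in $M$.
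\end{theorem}
\begin{proof}
By Lemma \ref{menger}, the geodesic distance of $N$ is the restriction of $d$. By stability, means computed in $N$ are then means in $M$, so we may assume $M=N$. The function $F_\xx$ is the sum of the corresponding functions on the two factors, and the two components of the sample are independent. It is therefore enough to treat each factor. For $\RR^k$ the assertion is classical.

For $Q$, let $\ell_0\colon Q^n\to Q$ be a Borel selection of a mean. Let $g$ be a Haar distributed isometry of $Q$, independent of $\XX$. Then $\YY=g\XX$ is independent of $g$, the point $L=g^{-1}\ell_0(\YY)$ is a mean of $\XX$, and $V=V(\YY)$. Given $\YY$, the point $L$ is uniform. Hence $L$ and $V$ are independent.
\end{proof}

\section{Functional Equations}\label{secEq}
Let $N\subset M$ be a totally geodesic submanifold of dimension $m\geq1$, not necessarily closed. In this section, balls, volumes and differential operators refer to $N$. We first introduce coordinates on $N^n$ in which the mean is one of the variables.

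On each tangent space, let $\psi$ be the inverse of $y\mapsto\rho'(|y|^2)y$ on a small ball about $0$. It commutes with linear isometries, and $\psi(v)=v+O(|v|^3)$. For $z\in N$ put
\begin{align*}
e_z(v)=\exp_z\psi(v),\qquad H_z=\Big\{\vb\in(T_zN)^n\colon\sum_jv_j=0\Big\},
\end{align*}
and for small $\vb\in H_z$ define
\begin{align*}
\Phi(z,\vb)=\left(e_z(v_1),\ldots,e_z(v_n)\right),\qquad W(\vb)=\sum_j\rho\left(|\psi(v_j)|^2\right)=|\vb|^2+O(|\vb|^4).
\end{align*}
By \eqref{crit}, the sample $\Phi(z,\vb)$ has mean $z$ and variance $W(\vb)$. The differential of $\Phi$ at $(z,0)$ is the isomorphism $(\zeta,\vb)\mapsto(\zeta+v_j)_j$. In particular, $\ell$ maps a neighbourhood of $(z,\ldots,z)$ in $N^n$ into $N$, and
\begin{align}\label{dl}
\partial_j\ell(z,\ldots,z)=\tfrac1n I,\qquad j=1,\ldots,n.
\end{align}

By a \emph{domain} we mean a connected, open, relatively compact subset $O$ of $N$. For small $t>0$, Lemma \ref{local} shows that $\Phi$ is a diffeomorphism
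\begin{align}\label{diffeo}
\{(z,\vb)\colon z\in O,\ W(\vb)<t^2\}\longrightarrow\{\xx\in N^n\colon V(\xx)<t^2,\ \ell(\xx)\in O\}.
\end{align}
Write the volume of $N^n$ as $J(z,\vb)\,\dd z\,\dd\vb$, with $J$ smooth and positive. Define probability measures on $H_z$ by
\begin{align*}
\sigma_{t,z}(\dd\vb)=Z_t^{-1}\mathbf{1}_{\{W(\vb)<t^2\}}J(z,\vb)\,\dd\vb.
\end{align*}
The normalizing constant $Z_t$ does not depend on $z\in O$. Indeed, it is a smooth function of $z$ which is invariant under the local flows of Killing fields, so its differential vanishes by Lemma \ref{killing}.

A continuous function $f\colon N\to[0,\infty)$ is a \emph{solution on} $O$ if for every small $t>0$ there is a constant $c_t$ such that
\begin{align}\label{FE}
\int\prod_{j=1}^nf(e_z(v_j))\,\sigma_{t,z}(\dd\vb)=c_tf(z)^n,\qquad z\in O.
\end{align}
For $N=\RR$ and the geodesic loss, this is an integrated form of Anosov's equation \cite{Anosov}. Since $f$ is only continuous, we use test functions, as in the theory of viscosity solutions \cite{CIL}.

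\begin{theorem}\label{thloc}
Let $f$ be a solution on a domain $O$, not identically zero there. Then $D=\{z\in O\colon f(z)>0\}$ is dense in $O$, the function $u=\log f$ is smooth on $D$, and $\Delta u$ is constant on $D$.
\end{theorem}
\begin{proof}
For a function $\varphi$ defined near $z$ put
$$A_t\varphi(z)=\int\exp\Big(\sum_j\big[\varphi(e_z(v_j))-\varphi(z)\big]\Big)\sigma_{t,z}(\dd\vb).$$
If $\varphi$ is smooth, the exponent equals $\frac12\sum_j\nabla^2\varphi(v_j,v_j)+O(|\vb|^3)$, because $\sum_jv_j=0$. As $t\to0$, the law of $\vb/t$ tends to the uniform law on the unit ball of $H_z$, which is invariant under the orthogonal group of $T_zN$. Hence
\begin{align}\label{second}
A_t\varphi(z)=1+\beta t^2\Delta\varphi(z)+o(t^2),
\end{align}
where $\beta>0$ depends only on $m$ and $n$.

Put $\gamma_t=(c_t-1)/(\beta t^2)$. If $\varphi$ is smooth and $u-\varphi$ has a local maximum at $z\in D$, then $c_t=A_tu(z)\leq A_t\varphi(z)$ for small $t$. By \eqref{second}, $\limsup\gamma_t\leq\Delta\varphi(z)$. At a local minimum we get $\liminf\gamma_t\geq\Delta\varphi(z)$. Both situations occur: take $\varphi=\pm\lambda d(\cdot,z_0)^2$ on a small ball about $z_0\in D$, with $\lambda$ large. So $\gamma_t$ has a finite limit point $\gamma$ as $t\to0$, and
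\begin{align}\label{visc}
\Delta\varphi\geq\gamma\ \text{ at local maxima of }u-\varphi,\qquad\Delta\varphi\leq\gamma\ \text{ at local minima of }u-\varphi.
\end{align}

Take a closed ball in $D$ with centre $z_0$, so small that $\Delta d(\cdot,z_0)^2>0$ on it. Let $h$ solve $\Delta h=\gamma$ in the ball with $h=u$ on its boundary. Suppose that $u>h$ somewhere, and let $\varphi=h-\varepsilon d(\cdot,z_0)^2$. For small $\varepsilon>0$, the function $u-\varphi$ has an interior maximum, although $\Delta\varphi<\gamma$. This contradicts \eqref{visc}. The case $u<h$ is symmetric. Thus $u=h$, so $u$ is smooth and $\Delta u=\gamma$ on $D$.

Suppose now that $D$ is not dense. Since $O$ is connected, there are concentric closed normal balls $B_1\subset B_2\subset O$ such that $f=0$ on $B_1$ and the interior of $B_2$ meets $D$. Let $z_0$ be their centre, let $b$ be the radius of $B_2$, and put
$$h=\exp\left(-\lambda d(\cdot,z_0)^2\right)-\exp(-\lambda b^2).$$
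For $\lambda$ large, $\Delta h$ is bounded below by a positive constant on $B_2\setminus B_1$. For all large $\tau$ we then have $\Delta(u+\tau h)>0$ on $D\cap B_2$. So the positive maximum of $fe^{\tau h}$ over $B_2$ is attained on $\partial B_2$, where $h=0$. Letting $\tau\to\infty$ gives $f=0$ in the interior of $B_2$, a contradiction.
\end{proof}

On a non-compact space, constancy of $\Delta\log f$ is a weak condition. For instance, there are radial probability densities with this property on hyperbolic spaces. We therefore use the next term in the expansion of \eqref{FE}.

\begin{theorem}\label{thglob}
Consider the geodesic loss, and let $N$ be connected and closed in $M$, with geodesic distance $d_N$. Let $f>0$ be a probability density on $N$ which is a solution on some domain around each point. Assume that for some $o\in N$,
\begin{align}\label{expmom}
\int_Ne^{\theta d_N(o,z)}f(z)\,\dd z<\infty\qquad\text{for all }\theta>0.
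\end{align}
Then $N$ is isometric to $\RR^k\times Q$ with $Q$ compact and homogeneous, and $f(z)\,\dd z$ is the product of a non-degenerate Gaussian law and the uniform law.
\end{theorem}
\begin{proof}
The manifold $N$ is homogeneous by Lemma \ref{killing}. By Theorem \ref{thloc}, $u=\log f$ is smooth and $\Delta u=\gamma$ is constant. We first prove that $\nabla^2u$ is bounded.

Here $\psi$ is the identity and $W(\vb)=|\vb|^2$. Fix $z$ and put $\tilde u=u\circ\exp_z$. Let $U_i$ and $J_i$ be the homogeneous parts of degree $i$ in the Taylor expansions on $H_z$ of
$$U(\vb)=\sum_j\left[\tilde u(v_j)-\tilde u(0)\right]\qquad\text{and}\qquad J(z,\vb).$$
We have $U_0=U_1=0$. Also $J_1=0$, since $J$ is invariant under permutations of the $v_j$ and no non-zero linear form on $H_z$ has this invariance. By homogeneity, $J_0>0$ is independent of $z$, and $J_2$, $J_4$ are bounded on the unit ball uniformly in $z$. By \eqref{FE}, for small $t$ the quantity
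$$\int_{|\vb|<1}e^{U(t\vb)}J(z,t\vb)\,\dd\vb=t^{-m(n-1)}Z_tc_t$$
is locally independent of $z$. Its coefficient of $t^4$ is therefore constant on $N$:
\begin{align}\label{fourth}
\int_{|\vb|<1}\left(\tfrac12J_0U_2^2+J_0U_4+J_2U_2+J_4\right)\dd\vb=\mathrm{const}.
\end{align}

Below, $c$ and $C$ are positive constants independent of $z$. The form $U_2(\vb)=\frac12\sum_j\nabla^2u(v_j,v_j)$ determines $\nabla^2u(z)$, as is seen by taking $\vb=(v,-v,0,\ldots,0)$. Hence
$$\int_{|\vb|<1}U_2^2\,\dd\vb\geq c|\nabla^2u(z)|^2.$$
By orthogonal invariance, the integral of $U_4$ is a fixed multiple of $\Delta_0^2\tilde u(0)$, where $\Delta_0$ is the Euclidean Laplacian of $T_zN$. To estimate it (compare \cite{GW}), write $\Delta=g^{ij}\partial_i\partial_j+b^i\partial_i$ in normal coordinates, where $g^{ij}(y)=\delta^{ij}+O(|y|^2)$ and $b(0)=0$. Applying $\Delta_0$ to the identity $\Delta u=\gamma$, we get at the origin
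$$\Delta_0^2\tilde u+(\Delta_0g^{ij})\,\partial_i\partial_j\tilde u+2(\partial_kb^i)\,\partial_k\partial_i\tilde u+(\Delta_0b^i)\,\partial_i\tilde u=0.$$
The vector $\Delta_0b(0)$ is a linear combination of traces of the cubic Taylor coefficients of the metric, hence of double contractions of the covariant derivative of the curvature tensor. By the contracted Bianchi identity it is a multiple of the gradient of the scalar curvature, so it vanishes by homogeneity. The other coefficients are bounded uniformly in $z$. Thus $|\Delta_0^2\tilde u(0)|\leq C|\nabla^2u(z)|$, and \eqref{fourth} gives
$$|\nabla^2u(z)|^2\leq C\left(1+|\nabla^2u(z)|\right).$$
So $\nabla^2u$ is bounded.

Write $N=\RR^k\times Q$ as in Lemma \ref{split}, with $o=(0,y_0)$. By that lemma, the functions $u(x,\cdot)$, $x\in\RR^k$, have a common Lipschitz constant $\theta$. Then
$$\int_Ne^{\theta d_N(o,z)}f(z)\,\dd z\geq\vol(Q)\int_{\RR^k}f(x,y_0)\,\dd x,$$
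so $\vol(Q)<\infty$ by \eqref{expmom}. A non-compact homogeneous manifold contains infinitely many disjoint unit balls of equal volume. Hence $Q$ is compact.

Let $\phi$ be an eigenfunction of $-\Delta_Q$ with eigenvalue $\lambda>0$, and put $u_\phi(x)=\int_Qu(x,y)\phi(y)\,\dd y$. This function grows at most quadratically and satisfies $\Delta u_\phi=\lambda u_\phi$ on $\RR^k$. Its Fourier transform is annihilated by $|\xi|^2+\lambda$, so $u_\phi=0$. Thus $u$ depends only on $x$. Its second derivatives are bounded and harmonic, hence constant. So $u$ is a polynomial of degree at most two, and its quadratic part is negative definite because $e^u$ is integrable.
\end{proof}

\section{Support, Density and Moments}\label{secReg}
In this section $\mu$ has the Geary property, $K$ is its support, $\nu$ is the law of $L$, and $r$ is as in Lemma \ref{local}. We put $\pi(t)=\PP(V<t^2)$, which is positive for every $t>0$.

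\begin{lemma}\label{convex}
We have $\nu(K)=1$, and $K$ contains the segment between any two of its points at distance less than $r$.
\end{lemma}
\begin{proof}
For $t<r$, on the event $\{V<t^2\}$ the point $L$ is almost surely within $2t$ of $K$. The conditional law of $L$ given this event is $\nu$. Letting $t\to0$ gives $\nu(K)=1$.

If $\xx\in K^n$ and $\diam\xx<r$, then by continuity of $\ell$ every neighbourhood of $\ell(\xx)$ has positive $\nu$-measure. So $\ell(\xx)\in K$. A segment of length less than $r$ with endpoints in $K$, if not contained in $K$, would contain an open subsegment disjoint from $K$ with endpoints in $K$. This contradicts Lemma \ref{local}(iii).
\end{proof}

\begin{theorem}\label{reg}
Every connected component $N$ of $K$ is a closed totally geodesic submanifold. If $\dim N\geq1$, then the restriction of $\mu$ to $N$ has a smooth positive density $f$, which is a solution on some domain around each point, and $\Delta\log f$ is constant. In particular, $f$ is constant if $N$ is compact.
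\end{theorem}
\begin{proof}
By Lemma \ref{convex}, distinct components of $K$ are at distance at least $r$, and Theorem \ref{CG} applies to $N$. Let $m=\dim N\geq1$. Fix $p\in N^\circ$ and put
$$N_p=\exp_p\{v\in T_pN^\circ\colon|v|<r\}.$$
This connected analytic submanifold coincides with $N$ near $p$. Its second fundamental form is analytic and vanishes near $p$, so $N_p$ is totally geodesic. Every point of $K\cap B(p,r)$ is joined to $p$ by a segment in $K$, which is tangent to $N^\circ$ at $p$. Hence
\begin{align}\label{incl}
K\cap B(p,r)\subset N_p.
\end{align}
We identify $N_p$ with a ball in $\RR^m$ by normal coordinates. We write $B_s(x)$ for the open coordinate ball with centre $x$ and radius $s$, and put $h_s(x)=\mu(B_s(x))$.

\emph{Step 1: a minimum principle.} Let $\eta=1/(4n^2)$. Using \eqref{dl}, choose $a\in(0,r/3)$ so small that the ball $\{|x|\leq3a\}$ has the following properties. It lies in $K$, the coordinate distance on it is at most $2d$, and on $n$-tuples of its points $\ell$ takes values in $N_p$ and satisfies $\|\partial_j\ell-I/n\|\leq\eta$ for all $j$. Put
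$$E=\{|x|\leq a\},\qquad\kappa=\inf_{|w|\leq2a}h_{\eta a}(w)^{n-1},\qquad\delta_s=\inf_{x\in E}h_s(x),\quad0<s\leq a.$$
Both infima are positive, since they are taken over compact subsets of the support.

Let $x\in E$ and $x_2,\ldots,x_n\in B_{\eta a}(nx/(n-1))$. For $z\in E$ we have
$$\Big|n\ell(z,x_2,\ldots,x_n)-z-\sum_{j\geq2}x_j\Big|\leq3n^2\eta a,\qquad\Big|\sum_{j\geq2}x_j-nx\Big|\leq n\eta a.$$
So $z\mapsto z-n\ell(z,x_2,\ldots,x_n)+nx$ maps $E$ into itself. By Brouwer's theorem there is $z\in E$ with $\ell(z,x_2,\ldots,x_n)=x$. Since $1/n+\eta<3/4$, every $x_1\in B_s(z)$ satisfies $\ell(x_1,\ldots,x_n)\in B_{3s/4}(x)$. Integrating first over $x_1$ and then over $x_2,\ldots,x_n$, we obtain
$$\nu(B_{3s/4}(x))\geq\kappa\delta_s.$$
If $L\in B_{3s/4}(x)$ and $V<(s/20)^2$, then almost surely all $X_j$ lie in $B_s(x)$, by Lemma \ref{local}(i) and \eqref{incl}. Independence therefore gives
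$$h_s(x)^n\geq\pi(s/20)\,\kappa\delta_s,\qquad x\in E.$$
Take the infimum over $x\in E$ and divide by $\delta_s$. The average of $h_s$ over $E$ is at most $(s/a)^m$, so
\begin{align}\label{minpr}
\kappa\,\pi(s/20)\leq\delta_s^{\,n-1}\leq(s/a)^{m(n-1)}.
\end{align}

\emph{Step 2: existence of a density.} Let $\omega$ be the volume of the unit ball in $\RR^m$, and put $f_s=h_s/(\omega s^m)$. Let $A\subset N_p$ be compact and let $s$ be small. The set of $x\in A$ for which $B_s(x)$ contains all $X_j$ has Lebesgue measure at most $\omega s^m$. It is empty unless $V<(Cs)^2$, where $C$ depends on $A$ but not on $s$. By Fubini's theorem,
\begin{align}\label{Ln}
\int_Af_s^n\,\dd x\leq(\omega s^m)^{1-n}\,\pi(Cs).
\end{align}
The right-hand side stays bounded as $s\to0$, by \eqref{minpr}. The measures $f_s\,\dd x$ converge vaguely to $\mu|_{N_p}$. By weak compactness, $\mu|_{N_p}$ has a density $f\in L^n_{\mathrm{loc}}(N_p)$, which we take with respect to the Riemannian volume.

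Now take $A=E$. By Fatou's lemma the left-hand side of \eqref{Ln} is bounded away from $0$, so $\pi(t)\geq ct^{m(n-1)}$ for small $t$. Then \eqref{minpr} gives $\delta_s\geq c's^m$, with $c'>0$. Hence $f$ is bounded below by a positive constant almost everywhere on $E$.

\emph{Step 3: the integral equation.} Let $O\subset N_p$ be a domain containing $p$, and let $I_t(z)$ denote the left-hand side of \eqref{FE}. By \eqref{diffeo}, \eqref{incl} and independence, for small $t$ and all Borel sets $A\subset O$,
\begin{align}\label{prop}
Z_t\int_AI_t(z)\,\dd z=\PP(L\in A,\ V<t^2)=\pi(t)\nu(A).
\end{align}
Since $n\geq2$, the projection $\vb\mapsto v_j$ maps $H_z$ onto $T_zN_p$. So under $\sigma_{t,z}$ the point $e_z(v_j)$ lies in $B(z,2t)$ and has a density bounded by $Ct^{-m}$, uniformly in $z\in O$. By H\"older's inequality, for any functions $g_1,\ldots,g_n$ in $L^n_{\mathrm{loc}}(N_p)$,
$$\int\prod_j|g_j(e_z(v_j))|\,\sigma_{t,z}(\dd\vb)\leq\prod_j\Big(Ct^{-m}\int_{N_p\cap B(z,2t)}|g_j|^n\Big)^{1/n}.$$
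In particular, $I_t$ does not depend on the version of $f$. Approximating $f$ in $L^n_{\mathrm{loc}}$ by continuous functions, we see that $I_t$ is continuous. Comparing $f$ with the constant $f(z)$, we see that $I_t(z)\to f(z)^n$ as $t\to0$ at every $L^n$-Lebesgue point of $f$.

By \eqref{prop}, the functions $I_t$ are positive multiples of one another. Their almost everywhere limit $f^n$ is not zero, because $\mu(O)>0$. Hence $I_t=c_tf^n$ almost everywhere, with $c_t>0$. So $f$ has a continuous version on $O$. Such domains exhaust $N_p$. Thus $f$ has a continuous version on $N_p$, and it is a solution on each of them. By Step 2, $f(p)>0$.

\emph{Step 4: absence of a boundary.} By Theorem \ref{thloc}, the set $\{f>0\}$ is dense in $N_p$. So $N_p\subset K$, and \eqref{incl} is an equality. The balls $B(p,r)$, $p\in N^\circ$, cover $N$. Hence $N$ has no boundary, and the preceding steps apply at every $p\in N$. The remaining assertions follow from Theorem \ref{thloc}, since on a compact connected manifold a function with constant Laplacian is constant.
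\end{proof}

It remains to control the tails. The principle that independence of two statistics forces exponential moments goes back to Zinger \cite{Zin58}. The version below uses only metric inequalities.

\begin{lemma}\label{tails}
For the geodesic loss and $o\in K$, we have $\EE e^{\theta d(o,X_1)}<\infty$ for all $\theta>0$.
\end{lemma}
\begin{proof}
Write $|x|=d(o,x)$ and $R=\sum_j|X_j|$. From $\sum_j(|L|-|X_j|)^2\leq V\leq\sum_j|X_j|^2$ we get
\begin{align}\label{upper}
n|L|\leq2R,\qquad\sqrt{2V}\leq\tfrac32R.
\end{align}
Moving $L$ slightly towards $X_1$ along a minimizing geodesic cannot decrease $F_\XX$. This gives $d(L,X_1)\leq\sum_{j\geq2}d(L,X_j)$. Also $d(X_1,X_2)^2\leq2V$. Consider the event $\{|X_j|\leq1\text{ for all }j\geq2\}$. It is independent of $X_1$, it has probability $p_0>0$, and on it
\begin{align}\label{lower}
|X_1|\leq n|L|+n,\qquad|X_1|\leq\sqrt{2V}+1.
\end{align}

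For $T\geq0$ put $\chi(s)=\min(s,T)$ and $G_T(\theta)=\EE e^{\theta\chi(|X_1|)}$. The function $\chi$ is non-decreasing and subadditive, and $\chi(\lambda s)\leq\lambda\chi(s)$ for $\lambda\geq1$. By \eqref{lower}, on the above event
$$\chi(|X_1|)\leq\tfrac25\chi(n|L|)+\tfrac35\chi(\sqrt{2V})+n.$$
Using the independence of $L$ and $V$, and then \eqref{upper}, we obtain
\begin{align}\label{boot}
p_0G_T(\theta)\leq e^{n\theta}\,G_T(\tfrac45\theta)^n\,G_T(\tfrac9{10}\theta)^n\leq e^{n\theta}\,G_T(\tfrac9{10}\theta)^{2n}.
\end{align}

Let $b=e^n/p_0$. If $G_T(\theta)\leq3b$, then by H\"older's inequality, for every $s>0$,
$$G_T(\tfrac9{10}\theta)\leq e^{\theta s}+(3b)^{9/10}\,\PP(|X_1|>s)^{1/10}.$$
Choose $s$ and then $\theta\in(0,1]$, independently of $T$, so that the right-hand side is at most $2^{1/(2n)}$. By \eqref{boot}, $G_T(\theta)\leq3b$ then implies $G_T(\theta)\leq2b$. The map $T\mapsto G_T(\theta)$ is continuous and $G_0(\theta)=1$, so $G_T(\theta)\leq2b$ for all $T$. Thus one exponential moment is finite. Letting $T\to\infty$ in \eqref{boot}, we see that finiteness at $\frac9{10}\theta$ implies finiteness at $\theta$, for every $\theta>0$.
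\end{proof}

\section{Main Result}\label{secMain}
We can now describe all laws with the Geary property.

\begin{theorem}\label{main}
Let $M$ be a connected Riemannian homogeneous space, let $n\geq2$, and consider the geodesic loss. A Borel probability measure $\mu$ on $M$ has the Geary property if and only if both of the following hold.
\begin{enumerate}[(a)]
\item The support $N$ of $\mu$ is a totally geodesic submanifold which contains a mean of each $n$-tuple of its points.
\item $N$ is isometric to $\RR^k\times Q$, where $k\geq0$ and $Q$ is compact, connected and homogeneous, and $\mu$ is the product of a non-degenerate Gaussian law on $\RR^k$ and the uniform law on $Q$.
\end{enumerate}
In particular, an absolutely continuous law with the Geary property exists if and only if $M$ is the Riemannian product of a Euclidean space and a compact space, either of which may be a point.
\end{theorem}
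\begin{proof}
Sufficiency is Theorem \ref{direct}. Conversely, let $\mu$ have the Geary property and let $\xx\in N^n$. The sample falls in each neighbourhood of $\xx$ with positive probability, and $L\in N$ almost surely by Lemma \ref{convex}. So there are tuples $\xx_i\to\xx$ with means $z_i\in N$. The sequence $(z_i)$ is bounded, and any of its limit points is a mean of $\xx$ lying in $N$. Thus $N$ is stable.

By Lemma \ref{menger}, $N$ is connected. By Theorem \ref{reg} it is a totally geodesic submanifold, which proves (a). If $N$ is a point, (b) is trivial. Otherwise, Theorem \ref{reg} provides a positive density which solves \eqref{FE} locally. Lemma \ref{menger} also gives $d_N=d$ on $N$, so \eqref{expmom} follows from Lemma \ref{tails}. Theorem \ref{thglob} now yields (b).

Finally, if $\mu$ is absolutely continuous, then $N$ has full dimension, so it is open and closed and $N=M$. Since $M$ itself satisfies (a), the last assertion follows.
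\end{proof}

If $M$ is simply connected and has non-positive curvature, then every tuple has a unique mean. A \emph{flat} in such a space is a totally geodesic submanifold isometric to some $\RR^k$, $k\geq0$.

\begin{corollary}\label{hadamard}
Let $M$ be a simply connected homogeneous space of non-positive curvature. The Fr\'echet mean and variance of an i.i.d.\ sample of size $n\geq2$ are independent if and only if the population is a Gaussian law on a flat.

In particular, on real positive definite $q\times q$ matrices with the metric $\operatorname{tr}\big((x^{-1}\dd x)^2\big)$, they are independent if and only if $X_1$ has the law of
$$A\operatorname{diag}\left(e^{\xi_1},\ldots,e^{\xi_q}\right)A^{\top},$$
where $A$ is a fixed invertible matrix and $(\xi_1,\ldots,\xi_q)$ is a possibly degenerate Gaussian vector.
\end{corollary}
\begin{proof}
Complete geodesics in $M$ are unbounded, so the factor $Q$ in Theorem \ref{main} is a point. Every flat is stable, because the nearest point projection onto a closed convex set does not increase distances. In the space of positive definite matrices, every flat lies in a congruence image of the set of positive diagonal matrices, and the logarithms of the diagonal entries are Euclidean coordinates on that set.
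\end{proof}

We turn to the problem of Kent, Mardia and Rao. A \emph{great subsphere} is the intersection of the unit sphere with a non-zero linear subspace. The whole sphere and pairs of antipodal points are included.

\begin{theorem}\label{sphere}
Let $X_1,\ldots,X_n$, $n\geq2$, be i.i.d.\ unit vectors in $\RR^q$, $q\geq2$, with an arbitrary law $\mu$, and let $S=X_1+\cdots+X_n$. Then $|S|$ and $S/|S|$ are independent given $S\neq0$ if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $\mu$ is the uniform law on a great subsphere;
\item $\mu$ is a point mass;
\item $n=2$ and $\mu$ is carried by two antipodal points.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (a), independence follows from orthogonal invariance. In cases (b) and (c), $|S|$ is constant on $\{S\neq0\}$.

Conversely, assume independence and take $\rho(s)=2-2\cos\min(\sqrt s,\pi)$. Then $F_\XX(z)=2n-2\langle z,S\rangle$ and $V=2n-2|S|$. On $\{S\neq0\}$ the unique mean is $L=S/|S|$. On $\{S=0\}$ every point is a mean, and we let $L$ be an independent draw from the law of $S/|S|$ given $S\neq0$. This shows that $\mu$ has the Geary property.

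Let $x,y$ be distinct non-antipodal points of the support $K$. The direction of $(n-1)x+y$ belongs to the support of $\nu$, hence to $K$. It is an interior point of the shorter arc from $x$ to $y$. As in Lemma \ref{convex}, it follows that the whole arc lies in $K$. No point is antipodal to both $x$ and $y$, so $K$ is connected. By Theorem \ref{reg}, $K$ is then a great subsphere and $\mu$ is uniform on it.

If there is no such pair, then $K\subset\{x,-x\}$ for some $x$. It remains to consider $n\geq3$ and $w=\mu(\{x\})\in(0,1)$. For $j=n$ and $j=n-2$,
$$\frac{\PP(S=jx)}{\PP(S=-jx)}=\Big(\frac w{1-w}\Big)^j.$$
By independence the two ratios are equal. So $w=1/2$, which is case (a).
\end{proof}

\section{Comments}\label{secCom}
Theorem \ref{reg} holds for every loss, so it covers other standard statistics on compact spaces. For axial data and planar shapes, $M$ is a real or complex projective space, whose points are represented by unit vectors, and the usual loss is $\rho(d^2)=\sin^2d$. A mean is then a leading eigenvector of $\sum_jX_jX_j^\ast$, and $n-V$ is the largest eigenvalue. If they are independent, then every component of the support is totally geodesic and carries a constant density. In particular, a law whose support has positive volume must be uniform.

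Condition (a) of Theorem \ref{main} is a real restriction on a totally geodesic submanifold. By Lemma \ref{menger}, it fails for a simple closed geodesic in a flat torus whose length exceeds twice the diameter of the torus.

Some cases are outside the scope of our results. On non-compact spaces, the global classification is proved only for the geodesic loss. Losses which are not functions of the geodesic distance, such as the Frobenius loss on a general Stiefel manifold, are not treated. Finally, homogeneity is what makes $Z_t$ independent of the base point. We do not know whether a complete manifold which is not locally homogeneous can carry a positive density with the Geary property.

\end{document}
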